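\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\McN}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SC}{\mathscr{S}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\m}{\tfrac{1}{2}}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremI}{Theorem I}
\newtheorem*{theoremII}{Theorem II}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title[MV-algebras over finite Kleene algebras]{Elementary description and recognition of MV-algebras free over finite Kleene algebras}
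\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguzzoli, Cabrer and Marra described the MV-algebra freely generated by a finite Kleene algebra by means of a weighted order complex, and showed that the MV-algebras so obtained are those with a Kleene basis. We give short proofs of both theorems. The description comes from viewing homomorphisms into $[0,1]$ as symmetric probability distributions on the chains of a poset with an involution. The recognition comes from gluing a poset to its mirror image. What is needed about bases is proved from their definition, using the Euclidean algorithm. The only theorems quoted are Birkhoff's representation of finite distributive lattices and the classical representation of finitely presented MV-algebras.
\end{abstract}

\maketitle

\section{Introduction.}

When the algebras of a variety $\mathbb{V}$ have reducts in a variety $\mathbb{W}$, passing to the reduct is a functor with a left adjoint $F\colon\mathbb{W}\to\mathbb{V}$. An algebra isomorphic to $F(B)$ is said to be \emph{free over} $B$. Following \cite{acm}, one distinguishes two tasks.
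\begin{enumerate}
\item[(I)] \emph{The description problem:} compute $F(B)$ from $B$.
\item[(II)] \emph{The recognition problem:} characterise intrinsically the algebras of the form $F(B)$.
\end{enumerate}
For MV-algebras over finite distributive lattices both were settled by Marra \cite{marraarch}. For MV-algebras over finite Kleene algebras they were settled by Aguzzoli, Cabrer and Marra \cite[Theorems I and II]{acm}. Our purpose is to give a simpler proof of these last two theorems.

The proof in \cite{acm}, which is the only one we know of, uses the Davey--Werner duality \cite{dw}, a unimodular triangulation of the cube on which Kleene terms are linear, and embeddings of posets into powers of the dualising object. It also imports the theory of Schauder bases and two isomorphism criteria from \cite{m,mm,mundici}. We use none of these results. Two textbook theorems are quoted, as Lemmas \ref{l:birkhoff} and \ref{l:presentation}, and neither concerns Kleene algebras or bases. The second is also the starting point of \cite{acm}.

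For the elementary arithmetic of MV-algebras see \cite[Chapter 1]{cdm}. We write $x\ominus y=\neg(\neg x\oplus y)$, and $nx$ for the $n$-fold $\oplus$-sum of an element $x$. The interval $[0,1]$ carries the operations $x\oplus y=\min\{x+y,1\}$ and $\neg x=1-x$, so that $x\ominus y=\max\{x-y,0\}$. Lattices are bounded, and their homomorphisms preserve the bounds. A \emph{Kleene algebra} is a distributive lattice with an order-reversing involution $\neg$ such that
\begin{equation}\label{e:K}\tag{K}
x\wedge\neg x\leq y\vee\neg y.
\end{equation}
Every MV-algebra has a Kleene reduct, and $K=\{0,\m,1\}$ is a subalgebra of that of $[0,1]$. From now on, $F$ goes from Kleene algebras to MV-algebras.

The six-element Kleene chain $C$, the running example of \cite{acm}, shows the idea. A lattice homomorphism $C\to[0,1]$ is determined by its five consecutive increments, which are non-negative and add up to $1$. It preserves negation precisely when they form a palindrome $(t_1,t_2,t_3,t_2,t_1)$. Hence the Kleene homomorphisms $C\to[0,1]$ make up the triangle
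\[
T=\{t\in\R_{\geq0}^3\mid 2t_1+2t_2+t_3=1\},
\]
and $F(C)$ is the algebra of $\Z$-maps on $T$. The weights $2,2,1$ are the sizes of the orbits of a reflection. Section \ref{s:posets} recalls the corresponding reflection for an arbitrary finite Kleene algebra, and Section \ref{s:description} repeats the computation to obtain Theorem I. In Section \ref{s:bases} we show that bases are, up to isomorphism, the sets of coordinate functions on polyhedra assembled from simplices like $T$. Theorem II follows in Section \ref{s:recognition}.

Several ingredients are borrowed. The reflection is due to Bia{\l}ynicki-Birula and Rasiowa \cite{br}; see also Cornish and Fowler \cite{cf}. Lemmas \ref{l:half} and \ref{l:double} are elementary finite forms of the known passage between Priestley duals and natural duals, for which see \cite{dp87,cp}. The slicing in Lemma \ref{l:chains} is the device behind Stanley's triangulation of the order polytope \cite{stanley}. The statements of Section \ref{s:bases} are known from \cite{m,mm,mundici}. The surjection that opens the proof of Lemma \ref{l:basis} follows Cabrer and Mundici \cite[Theorem 3.1]{cm}, who define bases through the maximal spectrum and conclude by algebraic topology. Algebraic stellar subdivisions are studied in \cite{mmm,m}. What we contribute is the short route through these ideas.

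\section{Posets with an involution.}\label{s:posets}

For a finite poset $Q$, let $\Up(Q)$ be the lattice of its up-sets.

\begin{lemma}[Birkhoff's Theorem]\label{l:birkhoff}
If $L$ is a finite distributive lattice and $Q$ is the set of its prime filters, ordered by inclusion, then $a\mapsto\{q\mid a\in q\}$ is an isomorphism $L\to\Up(Q)$. For any finite poset $Q$, the map $q\mapsto\{a\mid q\in a\}$ is an order-isomorphism of $Q$ onto the poset of prime filters of $\Up(Q)$.
\end{lemma}
\begin{proof}
See \cite[Chapters 5 and 10]{dp}.
\end{proof}

Suppose $q\mapsto q^*$ is an order-reversing involution of $Q$, and put $a^*=\{q^*\mid q\in a\}$ for $a\subseteq Q$. We write $\Up(Q,*)$ for $\Up(Q)$ equipped with the order-reversing involution
\begin{equation}\label{e:neg}
\neg a=Q\setminus a^*.
\end{equation}
Every finite Kleene algebra has this form. Indeed, $q^*=\{a\mid\neg a\notin q\}$ defines an order-reversing involution on its prime filters, and Birkhoff's isomorphism turns its negation into \eqref{e:neg}. We set
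\[
Q^-=\{q\in Q\mid q\leq q^*\},\qquad Q^0=\{q\in Q\mid q=q^*\}.
\]

\begin{definition}
The \emph{dual Kleene space} $D(B)=(W,\preceq,R,M)$ of a finite Kleene algebra $B$ is carried by the set $W$ of homomorphisms $B\to K$. Its order is induced pointwise by the order on $K$ whose only strict relations are $\m\prec0$ and $\m\prec1$. The set $M$ consists of the homomorphisms with values in $\{0,1\}$; these are maximal in $W$. The binary relation $R$ enters neither the theorems nor the proofs, so we omit its definition.
\end{definition}

\begin{lemma}\label{l:half}
If $B=\Up(Q,*)$ is a Kleene algebra, there is an order-isomorphism $Q^-\to W$ that carries $Q^0$ onto $M$.
\end{lemma}
\begin{proof}
Let $\delta_q(a)$ be $1$ if $q\in a$, and $0$ otherwise. A map $w\colon B\to K$ is a lattice homomorphism iff the nested sets $w^{-1}\{1\}\subseteq w^{-1}\{\m,1\}$ are prime filters. By Lemma \ref{l:birkhoff}, this means that $w=\m(\delta_q+\delta_r)$ for a unique pair $q\leq r$. By \eqref{e:neg}, the map $a\mapsto1-w(\neg a)$ corresponds to the pair $r^*\leq q^*$. So $w$ preserves negation iff $r=q^*$, and $q\mapsto w_q=\m(\delta_q+\delta_{q^*})$ is a bijection $Q^-\to W$.

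Since negation exchanges $0$ and $1$, for $v,w\in W$ we have $v\preceq w$ iff $v^{-1}\{1\}\subseteq w^{-1}\{1\}$. As $w_q^{-1}\{1\}=\{a\mid q\in a\}$, the bijection is an order-isomorphism. Finally, $w_q$ omits the value $\m$ iff $q=q^*$.
\end{proof}

\section{Symmetric distributions on chains: solution to the description problem.}\label{s:description}

A \emph{weighted complex} $(\SC,\omega)$ on a finite set $V$ consists of a function $\omega\colon V\to\{1,2,\ldots\}$ and a family $\SC$ of subsets of $V$, called \emph{faces}, that contains the singletons and is closed under subsets. Write $e_v$ for the standard basis vectors of $\R^V$, and $\supp t=\{v\mid t_v\neq0\}$. The \emph{geometric realization} of $(\SC,\omega)$ is the union of the simplices $\conv\{e_v/\omega(v)\mid v\in S\}$ for $S\in\SC$, that is,
\begin{equation}\label{e:P}
P^\omega_{\SC}=\Big\{t\in\R_{\geq0}^V\Bigm|\supp t\in\SC,\ \sum_{v}\omega(v)t_v=1\Big\}.
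\end{equation}
Let $O$ be a finite poset, and $N$ a set of maximal elements of $O$. The \emph{weighted nerve} of $(O,N)$ is the family $\N(O)$ of chains of $O$, with weight $1$ on $N$ and weight $2$ elsewhere.

A \emph{$\Z$-map} $\R^V\to\R$ is a continuous function that agrees at each point with one of finitely many affine functions with integer coefficients. For $X\subseteq[0,1]^V$, the $[0,1]$-valued restrictions of $\Z$-maps to $X$ form an MV-algebra $\McN(X)$ under pointwise operations. It contains the coordinate functions $\pi_v$.

\begin{theoremI}[\cite{acm}]
Let $B$ be a finite Kleene algebra with dual space $(W,\preceq,R,M)$, and let $(\N(W),\omega)$ be the weighted nerve of $(W,M)$. Then
\[
F(B)\cong\McN\big(P^\omega_{\N(W)}\big).
\]
\end{theoremI}

We need two lemmas, the first of which is classical.

\begin{lemma}[Chang, McNaughton, Hay, W\'ojcicki]\label{l:presentation}
Let $A$ be the MV-algebra presented by finitely many generators $x_v$, $v\in V$, and finitely many equations. Let $X\subseteq[0,1]^V$ be the solution set of these equations. Then $x_v\mapsto\pi_v$ extends to an isomorphism $A\to\McN(X)$.
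\end{lemma}
\begin{proof}
See \cite[3.6.9 and 9.1.5]{cdm}.
\end{proof}

For a finite poset $Q$, let $\Delta(Q)$ be the set of all $\mu\in\R_{\geq0}^Q$ such that $\sum_q\mu_q=1$ and $\supp\mu$ is a chain. For an up-set $a$, put $h_\mu(a)=\sum_{q\in a}\mu_q$.

\begin{lemma}\label{l:chains}
The map $\mu\mapsto h_\mu$ is a bijection from $\Delta(Q)$ onto the set of lattice homomorphisms $\Up(Q)\to[0,1]$. Its inverse is given by
\begin{equation}\label{e:inverse}
\mu_q=h(\{r\mid r\geq q\})-h(\{r\mid r>q\}).
\end{equation}
\end{lemma}
\begin{proof}
Any two up-sets meet the chain $\supp\mu$ in nested sets, so $h_\mu$ is a lattice homomorphism. Clearly \eqref{e:inverse} recovers $\mu$ from $h=h_\mu$.

Now let $h$ be any lattice homomorphism. For $s\in(0,1]$ the set $\{a\mid h(a)\geq s\}$ is a prime filter, so there is a unique $q_s\in Q$ such that $h(a)\geq s$ iff $q_s\in a$. The map $s\mapsto q_s$ reverses order. Hence its image is a chain and its fibres are intervals. Let $\mu_q$ be the length of the fibre over $q$. Then $\mu\in\Delta(Q)$, and $h_\mu(a)$ is the length of $\{s\mid q_s\in a\}=(0,h(a)]$. Thus $h_\mu=h$.
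\end{proof}

\begin{proof}[End of Proof of Theorem I]
By its universal property, $F(B)$ is presented by generators $x_a$, $a\in B$, and the equations recording the operation tables of $B$. Their solution set is the set $X\subseteq[0,1]^B$ of Kleene homomorphisms $B\to[0,1]$. So $F(B)\cong\McN(X)$ by Lemma \ref{l:presentation}.

Write $B=\Up(Q,*)$, and identify $(W,M)$ with $(Q^-,Q^0)$ by Lemma \ref{l:half}. For $\mu\in\Delta(Q)$ define $\mu^*\in\Delta(Q)$ by $\mu^*_q=\mu_{q^*}$. Then $h_\mu(\neg a)=1-h_{\mu^*}(a)$, so Lemma \ref{l:chains} puts $X$ in bijection with
\[
Y=\{\mu\in\Delta(Q)\mid\mu=\mu^*\}.
\]
The chains of $Q$ closed under $*$ are exactly the sets $C\cup C^*$ with $C$ a chain of $Q^-$. Indeed, in such a chain $q$ and $q^*$ are comparable, so one of them lies in $Q^-$. Conversely, a chain $q_1<\dots<q_k$ of $Q^-$ continues as $q_k\leq q_k^*<\dots<q_1^*$. Further, the orbit $\{q,q^*\}$ of $q\in Q^-$ has $\omega(q)$ elements and meets $Q^-$ in $q$ alone. By \eqref{e:P}, restriction to $Q^-$ is therefore a bijection from $Y$ onto $P=P^\omega_{\N(W)}$. Its inverse copies $t_q$ to the places $q$ and $q^*$, and puts $0$ in any place that remains.

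All these bijections, and their inverses, are restrictions of linear maps with integer coefficients. Composition with such a map preserves $\Z$-maps and pointwise operations. Hence $\McN(X)\cong\McN(P)$.
\end{proof}

\section{Bases and the Euclidean algorithm.}\label{s:bases}

Let $\B$ be a finite set of non-zero elements of an MV-algebra $A$. Given distinct $b,c\in\B$ with $b\wedge c\neq0$, put $b'=b\ominus c$, $c'=c\ominus b$, and $d'=d$ for every other $d\in\B$. The \emph{stellar subdivision} of $\B$ at $\{b,c\}$ is
\[
\B_{b,c}=\big(\{d'\mid d\in\B\}\cup\{b\wedge c\}\big)\setminus\{0\}.
\]

\begin{definition}[{cf.\ \cite[Definition 4.1]{acm}}]\label{d:basis}
The set $\B$ is \emph{$1$-regular} if, for all such $b,c$ and all $J\subseteq\B$ with $\{b,c\}\not\subseteq J$,
\begin{equation}\label{e:reg}
b\wedge c\wedge\bigwedge_{d\in J}d\neq0
\quad\text{implies}\quad
b\wedge c\wedge\bigwedge_{d\in J}d'\neq0.
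\end{equation}
It is \emph{regular} if it is $1$-regular and remains so after any finite sequence of stellar subdivisions. It is a \emph{basis} of $A$, with \emph{multipliers} $\omega\colon\B\to\{1,2,\ldots\}$, if it is regular, generates $A$, and satisfies
\[
\neg b=(\omega(b)-1)b\oplus\bigoplus_{c\neq b}\omega(c)c\qquad(b\in\B).
\]
The \emph{weighted complex of the basis} is $(\B^{\bowtie},\omega)$, where $\B^{\bowtie}=\{S\subseteq\B\mid\bigwedge S\neq0\}$.
\end{definition}

\begin{remark}
The wording of regularity in \cite{acm} mentions only one subdivision. It has to be understood hereditarily, as above: Section \ref{s:conclusion} shows that Theorem II is false otherwise.
\end{remark}

In this section bases and vertex sets are non-empty. Given a weighted complex $(\SC,\omega)$ on $V$, consider the equations
\begin{equation}\label{e:pres}
\bigwedge_{v\in S}x_v=0\quad(S\notin\SC),\qquad
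\neg x_v=(\omega(v)-1)x_v\oplus\bigoplus_{w\neq v}\omega(w)x_w\quad(v\in V).
\end{equation}
At a point $t\in[0,1]^V$, the first group says that $\supp t\in\SC$. With $s=\sum_v\omega(v)t_v$, the second says that $\min\{1+t_v,s\}=1$ for all $v$. This holds if $s=1$. Conversely it forces $s\geq1$, hence $t_v>0$ for some $v$, and hence $s=1$. So the solution set is $P^\omega_\SC$. By Lemma \ref{l:presentation}, \emph{the equations \eqref{e:pres} present $\McN(P^\omega_\SC)$ on the generators $\pi_v$.}

\begin{lemma}\label{l:coordinates}
The coordinate functions on $P=P^\omega_\SC$ form a basis of $\McN(P)$ whose weighted complex is isomorphic to $(\SC,\omega)$.
\end{lemma}
\begin{proof}
Evaluation at the points $e_v/\omega(v)$ shows that the $\pi_v$ are distinct and non-zero. By \eqref{e:P}, $\bigwedge_{v\in S}\pi_v\neq0$ iff $S\in\SC$. In view of the presentation \eqref{e:pres}, only regularity remains to be proved. Call a finite set $\CC\subseteq\McN(P)\setminus\{0\}$ \emph{solid} if the cone
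\[
\Lambda(\CC)=\{\lambda\cdot(d(t))_{d\in\CC}\mid\lambda\geq0,\ t\in P\}
\]
is a down-set of $\R_{\geq0}^{\CC}$ in the coordinatewise order. The set of coordinate functions is solid, since its cone consists of all non-negative vectors with support in $\SC$. So it suffices to show that solid sets are $1$-regular and have solid subdivisions. Let $\CC$ be solid, and let $b,c\in\CC$ be distinct with $b\wedge c\neq0$.

Assume the premise of \eqref{e:reg}, with $c\notin J$, say. Some vector of $\Lambda(\CC)$ is then positive on $J\cup\{b,c\}$. By scaling and solidity, $\Lambda(\CC)$ contains a vector equal to $2$ at $b$ and to $1$ on the rest of $J\cup\{b,c\}$. At a corresponding point of $P$, the functions $b\wedge c$ and $d'$, $d\in J$, are all positive. This proves \eqref{e:reg}.

Subdivision acts on vectors of values by the positively homogeneous map
\[
\sigma(y_b,y_c,\ldots)=\big(\max\{y_b-y_c,0\},\,\max\{y_c-y_b,0\},\,\min\{y_b,y_c\},\ldots\big).
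\]
This is a bijection from $\R_{\geq0}^{\CC}$ onto the down-set of non-negative vectors $(\alpha,\beta,\gamma,\ldots)$ with $\min\{\alpha,\beta\}=0$. Its inverse $(\alpha,\beta,\gamma,\ldots)\mapsto(\alpha+\gamma,\beta+\gamma,\ldots)$ preserves order, so $\sigma(\Lambda(\CC))$ is a down-set. Deleting null or repeated coordinates, if any, we conclude that $\Lambda(\CC_{b,c})$ is a down-set.
\end{proof}

\begin{lemma}\label{l:basis}
If $\B$ is a basis of $A$ with multipliers $\omega$, then $A\cong\McN(P)$, where $P=P^\omega_{\B^{\bowtie}}$.
\end{lemma}
\begin{proof}
The elements of $\B$ generate $A$ and satisfy \eqref{e:pres} for $\SC=\B^{\bowtie}$. So $\pi_b\mapsto b$ extends to a surjective homomorphism $\varphi\colon\McN(P)\to A$. We must show that its kernel is zero. Call a tuple of elements of $A$ \emph{good} if its entries are distinct, belong to a common regular set, and have non-zero meet.

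\begin{claim}
A good tuple $(c_1,\ldots,c_k)$ remains good when two entries $c_i,c_j$, $i\neq j$, are replaced by $c_i\ominus c_j$ and $c_i\wedge c_j$, respectively.
\end{claim}
\begin{proof}[Proof of Claim]
Say $(i,j)=(1,2)$, and let $z=c_1\wedge\dots\wedge c_k$. Applying \eqref{e:reg} at $\{c_r,c_s\}$, with $J$ the set of entries other than $c_s$, gives
\begin{equation}\label{e:z}
z\wedge(c_r\ominus c_s)\neq0\qquad(r\neq s).
\end{equation}
For $(r,s)=(1,2)$ the left-hand side is the meet of the new tuple. The new entries are thus non-zero, and so belong to the subdivided set, which is regular. It remains to see that they are distinct. All of them except the first lie above $z$. The first does not, by \eqref{e:z} and the identity $(c_1\ominus c_2)\wedge(c_2\ominus c_1)=0$. Finally, $c_1\wedge c_2=c_r$ with $r>2$ would give $c_r\ominus c_1=0$, against \eqref{e:z}.
\end{proof}

Let $0\neq f\in\McN(P)$. By continuity, $f(p)>0$ at some rational point $p\in P$. Choose a maximal face $\{b_1,\ldots,b_k\}$ of $\B^{\bowtie}$ containing $\supp p$. Call a tuple $(u_1,\ldots,u_k)$ of non-zero vectors in $\R_{\geq0}^{\B}$ \emph{admissible} if there are $g_1,\ldots,g_k\in\McN(P)$ such that
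\begin{itemize}
\item[(i)] $(\varphi(g_1),\ldots,\varphi(g_k))$ is good, and
\item[(ii)] $t=\sum_ig_i(t)u_i$ at every $t\in P$ where all the $g_i$ are positive.
\end{itemize}
By the maximality of the face, $(e_{b_1},\ldots,e_{b_k})$ is admissible, with $g_i=\pi_{b_i}$. Moreover, \emph{replacing $u_j$ by $u_i+u_j$, for $i\neq j$, preserves admissibility.} To see this, replace $g_i,g_j$ by $g_i\ominus g_j$ and $g_i\wedge g_j$. The Claim gives (i). Where all the new functions are positive we have $g_i(t)>g_j(t)>0$, so (ii) follows from the identity
\begin{equation}\label{e:euclid}
\alpha u_i+\beta u_j=(\alpha-\beta)u_i+\beta(u_i+u_j).
\end{equation}

Now we run the Euclidean algorithm. Write a positive multiple of $p$ as $\sum_in_iu_i$, with $u_i=e_{b_i}$ and integers $n_i\geq0$. Whenever $n_i\geq n_j>0$ with $i\neq j$, identity \eqref{e:euclid} rewrites this vector over another admissible tuple, with non-negative integer coefficients of smaller sum. The process stops when a single coefficient is non-zero. We thus reach an admissible tuple in which one vector, say $u_1$, is a positive multiple of $p$. Then
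\begin{equation}\label{e:shrink}
(u_1,\ u_2+nu_1,\ \ldots,\ u_k+nu_1)
\end{equation}
is admissible for every integer $n\geq0$. The rays through these $k$ vectors meet the hyperplane $H=\{t\mid\sum_b\omega(b)t_b=1\}\supseteq P$ in $k$ points, each of which tends to $p$ as $n\to\infty$.

Take a ball $U$ centred at $p$ such that $f>f(p)/2$ on $U\cap P$, and fix $n$ so large that the $k$ points lie in $U$. Let $g=g_1\wedge\dots\wedge g_k$, where the $g_i$ witness the admissibility of \eqref{e:shrink}. If $g(t)>0$, then by (ii) $t$ is a positive combination of the $k$ points. The combination is convex because $t\in H$, so $t\in U$. Consequently $g\leq rf$ for any integer $r\geq2/f(p)$. Since $\varphi(g)\neq0$ by (i), we obtain $\varphi(f)\neq0$.
\end{proof}

\section{Doubling a poset: solution to the recognition problem.}\label{s:recognition}

\begin{definition}[{\cite[Definition 5.1]{acm}}]\label{d:kleene}
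A basis $\B$ is a \emph{Kleene basis} when:
\begin{itemize}
\item[(a)] all multipliers lie in $\{1,2\}$;
\item[(b)] no inclusion-minimal non-face of $\B^{\bowtie}$ has more than two elements;
\item[(c)] the graph formed by the two-element faces of $\B^{\bowtie}$ has a transitive orientation in which no edge leaves an element of multiplier $1$.
\end{itemize}
\end{definition}

\begin{theoremII}[\cite{acm}]
The MV-algebras free over finite Kleene algebras are exactly those that admit a Kleene basis.
\end{theoremII}

Two combinatorial lemmas precede the proof. The first is the familiar characterisation of order complexes.

\begin{lemma}\label{l:nerve}
A basis $\B$ is a Kleene basis iff $(\B^{\bowtie},\omega)$ is the weighted nerve of $(\B,N)$ for some partial order on $\B$ and some set $N$ of maximal elements.
\end{lemma}
\begin{proof}
Condition (b) says that the faces are the cliques of the graph in (c). A transitive orientation of that graph is the same as a strict partial order whose comparable pairs are the edges. For such an order the cliques are the chains, and the vertices that no edge leaves are the maximal elements. Take $N=\omega^{-1}\{1\}$.
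\end{proof}

\begin{lemma}\label{l:double}
Let $O$ be a finite poset, and $N$ a set of maximal elements of $O$. There is a finite Kleene algebra whose dual space satisfies $(W,\preceq,M)\cong(O,\leq,N)$.
\end{lemma}
\begin{proof}
Take a copy $O^*=\{v^*\mid v\in O\}$ of $O$, and identify $v^*$ with $v$ precisely when $v\in N$. Let $Q=O\cup O^*$, with the involution $*$ exchanging the two copies. Draw arrows of three kinds:
\[
v\to w\quad(v<w\text{ in }O),\qquad
w^*\to v^*\quad(v<w\text{ in }O),\qquad
v\to v^*\quad(v\in O\setminus N).
\]
Since $v<w$ implies $v\notin N$, arrows of the last two kinds end outside $O$. Hence a path that ends in $O$ uses only arrows of the first kind. So no cycle meets $O$ and, as $*$ reverses arrows, none meets $O^*$. Reachability is therefore a partial order on $Q$. It is reversed by $*$, induces the given order on $O$, and has $Q^-=O$ and $Q^0=N$.

Let $a,b$ be up-sets of $Q$. If $v\in O\cap a$ then $v^*\in a$, so $v\notin\neg a$. Thus $a\cap\neg a$ misses $O$, as does $b\cap\neg b$, and
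\[
a\cap\neg a\subseteq O^*\subseteq Q\setminus(b\cap\neg b)^*=b\cup\neg b.
\]
So $\Up(Q,*)$ satisfies \eqref{e:K}, and Lemma \ref{l:half} applies.
\end{proof}

\begin{proof}[Proof of Theorem II]
Suppose $A\cong F(B)$ with $B$ finite. By Theorem I, $A\cong\McN(P^\omega_{\N(W)})$. If $W$ is empty, then $A$ is trivial and the empty set is a Kleene basis. Otherwise the coordinate functions form a Kleene basis, by Lemmas \ref{l:coordinates} and \ref{l:nerve}.

Conversely, let $\B$ be a Kleene basis of $A$. If $\B$ is empty, then $A$ has at most two elements and is free over its own Kleene reduct. Otherwise, by Lemmas \ref{l:nerve} and \ref{l:double}, $(\B^{\bowtie},\omega)$ is isomorphic to the weighted nerve of the dual space of a finite Kleene algebra $B$. Isomorphic weighted complexes have the same realization up to renaming coordinates. Hence Lemma \ref{l:basis} and Theorem I give
\[
A\cong\McN\big(P^\omega_{\B^{\bowtie}}\big)\cong F(B).\qedhere
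\]
\end{proof}

\section{Concluding remarks.}\label{s:conclusion}

The proof of Lemma \ref{l:basis} uses arbitrarily long sequences of subdivisions. This brings us back to the Remark after Definition \ref{d:basis}.

\begin{question}
Does Theorem II survive if $1$-regularity is required only of $\B$ and of its immediate subdivisions?
\end{question}

It does not. Let $A$ be the finite subalgebra of $[0,1]^4$ generated by
\[
b=\big(\tfrac15,\tfrac27,\tfrac38,\tfrac37\big),\qquad
c=\big(\tfrac35,\tfrac37,\tfrac14,\tfrac17\big).
\]
As $2b+c=1$, these generators have multipliers $2$ and $1$. Orienting the edge $\{b,c\}$ towards $c$ verifies (a)--(c) of Definition \ref{d:kleene}. The only immediate subdivision consists of
\[
b\ominus c=\big(0,0,\tfrac18,\tfrac27\big),\qquad
c\ominus b=\big(\tfrac25,\tfrac17,0,0\big),\qquad
b\wedge c=\big(\tfrac15,\tfrac27,\tfrac14,\tfrac17\big).
\]
In neither set do three elements have non-zero meet. Whenever two distinct elements $x,y$ of one of the sets do, there is a coordinate where $x>y>0$ and another where $y>x>0$. So both sets are $1$-regular.

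Suppose $A$ were free over a finite Kleene algebra, so that $A\cong\McN(P)$ with $P$ as in Theorem I. If $P$ contained an edge with vertex $e_v/\omega(v)$, the functions $n\pi_v$ would be pairwise distinct, whereas $A$ is finite. So $P$ consists of the points $e_v/\omega(v)$ alone, and every element of $\McN(P)$ takes values in $K$. Then $A$ satisfies $x\oplus x=x\oplus x\oplus x$, which fails for $x=b$.

\end{document}
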